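\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prob}[equation]{Problem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{pa}[equation]{}
\newtheorem{rem}[equation]{Remark}
\newcommand{\assumption}[1]{\begin{center}\setlength{\fboxsep}{5pt}%
  \fbox{\parbox{0.92\textwidth}{#1}}\end{center}}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\tY}{\widetilde{\mathbf{Y}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\tsE}{\widetilde{\mathscr{E}}}
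\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\title{Character Sheaves at Unipotent Elements via a Finite Morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C33, 20G40}
\keywords{Character sheaves, unipotent elements, generalised Springer correspondence}

\begin{document}

\begin{abstract}
Let $\bG$ be a connected reductive group over $\overline{\mathbb{F}}_p$ with a
Frobenius endomorphism $F$. Taylor, and independently Digne--Lehrer--Michel,
expressed the values of an $F$-stable character sheaf at unipotent elements in
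terms of induction between cosets of relative Weyl groups. We give a short
direct proof of their formula, for every $p$ and every $\bG$. The induced
complexes involved are obtained from a single perverse sheaf by twisting with a
local system and pushing forward along a finite morphism. This morphism has at
most one point above a unipotent element, so the twist is invisible there.
Neither parabolic subgroups nor the character formula enter the argument.
\end{abstract}

\maketitle

\section{Introduction}

\begin{pa}
Let $\mathbb{K}=\overline{\mathbb{F}}_p$, let $\bG$ be a connected reductive
group over $\mathbb{K}$ and let $F$ be the Frobenius endomorphism of an
$\mathbb{F}_q$-structure on $\bG$. We write $G=\bG^F$ and we fix a prime
$\ell\neq p$. A character sheaf $A$ on $\bG$, together with an isomorphism
$\phi_A:F^*A\to A$, has a characteristic function $\chi_{A,\phi_A}:G\to\Ql$.
Lusztig's programme for computing the character table of $G$ passes through
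these functions, and so leads to the following question.
\end{pa}

\begin{prob}\label{prob}
Express the values of $\chi_{A,\phi_A}$ at unipotent elements in terms of the
generalised Springer correspondence.
\end{prob}

\begin{pa}
We may suppose that the support of $A$ contains a unipotent element. Then $A$
is a summand of a complex $K_{\sL}$ built from a Levi subgroup $\bL$, a cuspidal
pair $\nu$ on a unipotent class of $\bL$, and a local system $\sL$ on the torus
$\bZ=Z^{\circ}(\bL)$. It is labelled by a simple module $E$ for the stabiliser
$W_{\bG}(\bL,\sL)$ of $\sL$ in $W_{\bG}(\bL)=N_{\bG}(\bL)/\bL$. When $\sL$ is
constant we write $K$ for $K_{\sL}$. The summands of $K$ are labelled by the
simple $W_{\bG}(\bL)$-modules $E_{\iota}$, where $\iota$ runs over a block
$\sI[\bL,\nu]$ of the generalised Springer correspondence. Choose
$w\in W_{\bG}(\bL)$ such that $Fw^{-1}$ fixes $\sL$. Problem~\ref{prob} is
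answered by the main theorem of \cite{Tay14}, which was found independently in
\cite[Theorem 4.1(ii)]{DLM14} and is Theorem~\ref{thm:main} below.
\end{pa}

\begin{thm*}[Taylor; Digne--Lehrer--Michel]
If $u\in G$ is unipotent then
\[
\chi_{A,\phi_A}(u)=\sum_{\iota',\iota\in\sI[\bL,\nu]^F}
\bigl\langle\tE_{\iota},
\Ind_{W_{\bG}(\bL,\sL).Fw^{-1}}^{W_{\bG}(\bL).F}(\tE)\bigr\rangle_{W_{\bG}(\bL).F}
\,(-1)^{a_{\iota}}q^{(\dim\bG+a_{\iota})/2}P_{\iota',\iota}Y_{\iota'}(u).
\]
The extensions $\tE$ and $\tE_{\iota}$ record the choices of Frobenius
structure, each function $Y_{\iota'}$ lives on one unipotent class of $\bG$, and
$(P_{\iota',\iota})$ is the matrix computed by Lusztig's algorithm.
\end{thm*}

\begin{pa}
The substance of the theorem is a comparison of the stalks of $K_{\sL}$ and $K$
at $u$ which respects both Frobenius and $W_{\bG}(\bL,\sL)$. The difficulty is
that these actions are defined over a subvariety $\bY$ which, unless
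$\bL=\bG$, contains no unipotent element. They reach $u$ only by intermediate
extension.

Lusztig \cite[2.6]{Lus86b}, who proved the formula in the split case, compares
the two complexes by realising them as parabolic inductions. Taylor
\cite[\S7]{Tay14} follows Frobenius through Lusztig's isomorphism. Since the
parabolic subgroup is moved by the relative Weyl group and by Frobenius, he has
to show that the isomorphism is independent of it and then verify two
compatibility diagrams. Digne--Lehrer--Michel work with class functions. They
pass to generalised Green functions by Lusztig's character formula
\cite[Theorem 8.5]{Lus85} and finish in the formalism of \cite{DLM03}. This is
brief once the character formula is granted. However, that formula already
contains the fact that the unipotent values of an induced complex do not depend
on $\sL$ (see \cite[(8.3.2)]{Lus85} and the fuller treatment in
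\cite[\S15]{Lus04}).
\end{pa}

\begin{pa}
We assume none of these results. The covering of $\bY$ which defines $K_{\sL}$
maps naturally to $\bG\times\bZ$, and we take the closure $\bX$ of its image.
Comparing characteristic polynomials shows that the projection $\pi:\bX\to\bG$
is finite and that the only possible point above $u$ is $(u,1)$. Finite direct
images commute with intermediate extension, so
\[
K_{\sL}=\pi_*(M\otimes\pr^*\sL)
\]
for a perverse sheaf $M$ which does not depend on $\sL$. The stalk at $u$ is
therefore $M_{(u,1)}\otimes\sL_1$. All the symmetries are visible on $\bX$, and
they act trivially on the line $\sL_1$. What remains is the computation of a
trace on a space of homomorphisms.

This argument occupies Section~\ref{sec:proof}. Sections~\ref{sec:induced}
and~\ref{sec:rational} define the terms in the formula and match them with
those of \cite{Tay14}. The results on reductive groups that we quote are
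labelled (L1)--(L5), and they are the ones needed to state the theorem.
\end{pa}

\begin{rem}
When $\bL$ is a maximal torus $\bT$ with Weyl group $W$, it is well known that
induction can be written using the intersection complex of
$\bG\times_{\bT/W}\bT$, and that this displays its compatibility with $W$ and
$F$. See Laumon--Letellier \cite[\S5.2]{LL19}, \cite[\S2.1]{LL23} and Chen
\cite[\S3]{Che19}. The variety $\bX$ is modelled on that construction, which is
the closest precedent we know for our method. Our contribution is to carry it
out for an arbitrary cuspidal datum and to observe that its fibres over the
unipotent variety give the theorem at once. The explicit evaluation of the
functions $Y_{\iota}$ under extra hypotheses, in \cite[\S\S8--9]{Tay14}, is a
separate question and is not considered here.
\end{rem}

\section{Conventions}

\subsection*{Perverse Sheaves}

\begin{pa}\label{pa:perverse}
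We work with $\Ql$-sheaves on varieties over $\mathbb{K}$, and $\sH^i_xC$ is the
stalk at $x$ of the $i$th cohomology sheaf of a complex $C$. If $C$ is a complex
on $\bG$ and $\phi:F^*C\to C$ is an isomorphism then
$\chi_{C,\phi}(g)=\sum_i(-1)^i\Tr(\phi,\sH^i_gC)$ for $g\in G$.

For a perverse sheaf $Q$ on a locally closed subvariety $\bU\subseteq\bX$ we
write $\IC_{\bX}(Q)$ for its intermediate extension to $\bX$. We use the
following standard facts (see \cite[1.4, 4.1.3]{BBD82}).
\begin{enumerate}[label=(\alph*)]
\item The functor $\IC_{\bX}$ is fully faithful. Thus a morphism between
intermediate extensions is the same thing as a morphism between their
restrictions to $\bU$.
\item Let $\pi:\bX\to\bX'$ be finite. Then $\pi_*$ preserves perversity and
$\sH^i_y\pi_*C=\bigoplus_{\pi(x)=y}\sH^i_xC$. If $\bU=\pi^{-1}(\bU')$ with $\bU'$
locally closed then $\pi_*\IC_{\bX}(Q)=\IC_{\bX'}((\pi|_{\bU})_*Q)$.
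\item If $\sL$ is a local system of rank one on $\bX$ then
$\IC_{\bX}(Q)\otimes\sL=\IC_{\bX}(Q\otimes\sL|_{\bU})$.
\end{enumerate}
The formulas for $\IC$ in (b) and (c) hold because $\pi_*=\pi_!$ and
$-\otimes\sL$ are $t$-exact and commute with both the $!$-extension and the
$*$-extension from $\bU$. Recall also that inverse image along a finite
bijective morphism, such as $F$, is an equivalence compatible with all these
operations.
\end{pa}

\subsection*{Finite Groups}

\begin{pa}\label{pa:cosets}
Let $W$ be a finite group with an automorphism $F$. We form
$W\langle F\rangle=W\rtimes\langle F\rangle$, with $\langle F\rangle$ infinite
cyclic and $FvF^{-1}=F(v)$. Let $H\leqslant W$ be normalised by an element $h$
of the coset $W.F$. Modules are finite dimensional and, since inverse images are
contravariant, they are \emph{right} modules. An \emph{extension} $\tE$ of an
$h$-stable simple $H$-module $E$ is a compatible $H\langle h\rangle$-module
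structure in which $h$ acts with finite order. We also write $\tE$ for the
restriction of its character to $H.h$.

Fix an automorphism $x\mapsto\overline{x}$ of $\Ql$ which inverts the roots of
unity. For $H$-invariant functions $f,f'$ on $H.h$, and $k\in W.F$, put
\[
\langle f,f'\rangle_{H.h}=\frac{1}{|H|}\sum_{x\in H.h}f(x)\overline{f'(x)},
\qquad
\Ind_{H.h}^{W.F}(f)(k)=\frac{1}{|H|}\sum_{\substack{v\in W\\ v^{-1}kv\in H.h}}f(v^{-1}kv).
\]
Exchanging the sums gives Frobenius reciprocity, namely
$\langle f',\Ind_{H.h}^{W.F}(f)\rangle_{W.F}=\langle f'|_{H.h},f\rangle_{H.h}$
for every $W$-invariant function $f'$ on $W.F$.
\end{pa}

\begin{pa}
If $V,V'$ are $H\langle h\rangle$-modules then so is $\Hom(V,V')$, by the rule
$(f\cdot k)(x)=f(x\cdot k^{-1})\cdot k$. The trace of $k$ on this module is
$\Tr(k^{-1},V)\Tr(k,V')$, and averaging over $H$ projects onto $\Hom_H(V,V')$.
Hence, for extensions $\tE$ to $H\langle h\rangle$ and $\tE'$ to
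$W\langle F\rangle$ of a simple $H$-module and a simple $W$-module, we have
\begin{equation}\label{eq:trace}
\Tr\bigl(h,\Hom_H(\tE,\tE')\bigr)
=\frac{1}{|H|}\sum_{k\in H.h}\tE'(k)\overline{\tE(k)}
=\bigl\langle\tE',\Ind_{H.h}^{W.F}(\tE)\bigr\rangle_{W.F}.
\end{equation}
One passes to left modules by letting $k$ act as $k^{-1}$. This conjugates all
characters, and so swaps the two arguments of the last scalar product.
\end{pa}

\section{Induced Complexes and Their Summands}\label{sec:induced}

\assumption{We fix a Levi subgroup $\bL$ of a parabolic subgroup of $\bG$, an
irreducible cuspidal local system $\sE_0$ on a unipotent class $\cO_0$ of $\bL$,
and a tame local system $\sL$ of rank one on $\bZ=Z^{\circ}(\bL)$. We write
$\nu=(\cO_0,\sE_0)$, $W=W_{\bG}(\bL)$ and
$H=W_{\bG}(\bL,\sL)=\{v\in W\mid v^*\sL\cong\sL\}$.}

\begin{pa}\label{pa:K}
Let $\bZ_{\reg}=\{z\in\bZ\mid C_{\bG}^{\circ}(z)=\bL\}$. Consider the smooth
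irreducible variety $\tY=\bG\times_{\bL}(\cO_0\times\bZ_{\reg})$, whose points
are the classes $[x,y,z]=[xl^{-1},lyl^{-1},z]$ with $l\in\bL$. Let $d$ be its
dimension, and define
\[
\gamma:\tY\to\bG,\quad [x,y,z]\mapsto xyzx^{-1},
\qquad\qquad
\delta:\tY\to\bZ,\quad [x,y,z]\mapsto z.
\]
The equivariant local system $\sE_0$ induces an irreducible local system $\tsE$
on $\tY$. Lusztig uses $\cO_0\bZ$ where we use $\cO_0\times\bZ$. The
multiplication map is finite and bijective, so this makes no difference to
sheaves.
\begin{itemize}
\item[(L1)] \emph{The group $N_{\bG}(\bL)$ stabilises $\cO_0$ and the
isomorphism class of $\sE_0$. The image $\bY=\gamma(\tY)$ is smooth and locally
closed. The map $\gamma:\tY\to\bY$ is finite, and up to the bijection just
mentioned it is a Galois covering with group $W$}
\cite[3.1, 3.2, Theorem 9.2(b)]{Lus84}.
\end{itemize}
Here the image in $W$ of $n\in N_{\bG}(\bL)$ acts by
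$[x,y,z]\mapsto[xn^{-1},nyn^{-1},nzn^{-1}]$. We let $W$ act on $\bZ$ by
conjugation and on $\bG$ trivially, so that $\gamma$ and $\delta$ are
equivariant. The complexes to be compared are
\[
K_{\sL}=\IC_{\bG}\bigl(\gamma_*(\tsE\otimes\delta^*\sL)[d]\bigr)
\qquad\text{and}\qquad
K=\IC_{\bG}\bigl(\gamma_*\tsE[d]\bigr).
\]
\end{pa}

\begin{pa}\label{pa:action}
For $v\in W$ there is an isomorphism $v^*\tsE\to\tsE$, unique up to a scalar,
and by \ref{pa:perverse}(a) it induces an automorphism of $K$. The scalar is
fixed as follows.
\begin{itemize}
\item[(L2)] \emph{For $u_1$ in the induced class $\Ind_{\bL}^{\bG}(\cO_0)$ the
stalk $\sH^{-d}_{u_1}K$ is non-zero, and there is a unique isomorphism
$\theta_v:v^*\tsE\to\tsE$ which induces the identity on these stalks}
\cite[Corollary 7.3, Theorem 9.2(d)]{Lus84}.
\end{itemize}
For $v\in H$ let $\beta_v:v^*\sL\to\sL$ be the unique isomorphism which is the
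identity on the stalk $\sL_1$. Then $\theta_v\otimes\delta^*\beta_v$ induces an
automorphism $\phi_v$ of $K_{\sL}$, and these automorphisms give a right action
of $H$. In the notation of \cite[\S5]{Tay14} we have $\phi_v=\Theta_v^{-1}$.
\begin{itemize}
\item[(L3)] \emph{The complex $K_{\sL}$ is semisimple, and
$E\mapsto\Hom_H(E,K_{\sL})$ is a bijection from simple $H$-modules to simple
summands of $K_{\sL}$, both taken up to isomorphism}
\cite[3.4--3.7]{Lus84}, \cite[2.3, 2.4]{Lus86b}.
\item[(L4)] \emph{There are a set $\sI=\sI[\bL,\nu]$ of distinct pairs
$\iota=(\cO_{\iota},\sE_{\iota})$, each consisting of a unipotent class of $\bG$
and an irreducible equivariant local system on it, and a bijection
$\iota\mapsto E_{\iota}$ from $\sI$ to the simple $W$-modules, such that}
\[
\Hom_W(E_{\iota},K)|_{\bG_{\uni}}\cong
\IC(\overline{\cO}_{\iota},\sE_{\iota})[-a_{\iota}],
\qquad a_{\iota}=-\dim\cO_{\iota}-\dim\bZ,
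\]
\emph{where $\bG_{\uni}$ is the unipotent variety} \cite[Theorem 6.5]{Lus84}.
\end{itemize}
We write $K_{\iota}$ for the complex in (L4), extended by zero to $\bG$. Note
that $\Hom_H(E,K_{\sL})$ is the image of the averaging idempotent on
$E^*\otimes K_{\sL}$, so its formation commutes with taking stalks.
\end{pa}

\section{Rational Structures}\label{sec:rational}

\assumption{From now on $\bL$ is an $F$-stable Levi subgroup of an $F$-stable
parabolic subgroup, and $\nu$ is $F$-stable. We fix $q^{1/2}\in\Ql$ and an
isomorphism $\varphi_0:F^*\sE_0\to\sE_0$ which acts on the stalks at rational
points as $q^{(\dim\bL/\bZ-\dim\cO_0)/2}$ times a map of finite order. We also
fix any $w\in W$ such that $h=Fw^{-1}$ satisfies $h^*\sL\cong\sL$.}

Every $F$-stable character sheaf whose support meets $\bG_{\uni}$ is a summand
of $K_{\sL}$ for such data (see \cite[\S\S3, 4, 6]{Tay14}). This explains the
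scope of the theorem but plays no part in its proof.

\subsection*{Isomorphisms for Induced Complexes}

\begin{pa}\label{pa:frob}
Frobenius acts on $\tY$ coordinatewise. Thus each $k\in W\cup W.F$ acts on
$\tY$, $\bZ$ and $\bG$ by finite bijections which commute with $\gamma$ and
$\delta$. Let $\theta_F:F^*\tsE\to\tsE$ be induced by $\varphi_0$, and put
$\theta_{vF}=\theta_F\circ F^*\theta_v$ for $v\in W$. If $k,k'\in W\cup W.F$ do
not both lie in $W.F$ then
\begin{equation}\label{eq:cocycle}
\theta_{kk'}=\theta_{k'}\circ k'^*\theta_k.
\end{equation}
Indeed, the two sides differ by a scalar because $\tsE$ is irreducible. By (L2)
they induce the same automorphism of $\sH^{-d}_{u_1}K\neq0$, where $u_1$ is a
rational point of the $F$-stable class $\Ind_{\bL}^{\bG}(\cO_0)$.

Since $h$ fixes the isomorphism class of $\sL$, it normalises $H$. For
$k\in H\cup H.h$ let $\beta_k:k^*\sL\to\sL$ be the isomorphism which is the
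identity on $\sL_1$. The $\beta_k$ satisfy the analogue of \eqref{eq:cocycle},
as one sees at the point $1$. As before, $\theta_k\otimes\delta^*\beta_k$
induces an isomorphism
\[
\phi_k:k^*K_{\sL}\to K_{\sL}.
\]
For $g\in G$ these maps make $\sH^i_gK_{\sL}$ an $H\langle h\rangle$-module. The
case $\sL=\Ql$ makes $\sH^i_gK$ a $W\langle F\rangle$-module.
\end{pa}

\subsection*{Isomorphisms for the Summands}

\begin{pa}\label{pa:phiA}
Let $A=\Hom_H(E,K_{\sL})$ with $E$ simple. By (L3) and \eqref{eq:cocycle}, $A$
is $F$-stable exactly when $E$ is $h$-stable. Assume this is so, choose any
extension $\tE$, and let $\psi_E$ be the action of $h^{-1}$ on $\tE$. Following
\cite[\S6]{Tay14} we define $\phi_A:F^*A\to A$ by
$f\mapsto\phi_h\circ f\circ\psi_E$. Any other isomorphism $F^*A\to A$ is a
scalar multiple of this one. For $g\in G$ we have
\begin{equation}\label{eq:stalkA}
\sH^i_gA=\Hom_H(\tE,\sH^i_gK_{\sL}),\qquad\text{with $\phi_A$ acting as $h$.}
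\end{equation}

In the same way $\iota$ lies in the set $\sI^F$ of $F$-stable pairs exactly when
$E_{\iota}$ is $F$-stable. Any choice of an extension $\tE_{\iota}$ to
$W\langle F\rangle$ then gives an isomorphism
$\phi_{\iota}:F^*K_{\iota}\to K_{\iota}$, and for unipotent $u\in G$ we have
\begin{equation}\label{eq:stalkiota}
\sH^i_uK_{\iota}=\Hom_W(\tE_{\iota},\sH^i_uK),
\qquad\text{with $\phi_{\iota}$ acting as $F$.}
\end{equation}
The group $W$ acts trivially on this space, so $\phi_{\iota}$ is also the action
of $h$.
\end{pa}

\begin{pa}\label{pa:XY}
For $\iota\in\sI^F$ put
$X_{\iota}=(-1)^{a_{\iota}}q^{-(\dim\bG+a_{\iota})/2}\chi_{K_{\iota},\phi_{\iota}}$.
Let $Y_{\iota}$ be the function on $G$ which vanishes outside $\cO_{\iota}^F$
and is given there by
$Y_{\iota}(u)=q^{-(\dim\bG+a_{\iota})/2}\Tr(\phi_{\iota},\sH^{a_{\iota}}_uK_{\iota})$.
\begin{itemize}
\item[(L5)] \emph{There are unique scalars $P_{\iota',\iota}$ such that
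$X_{\iota}=\sum_{\iota'\in\sI^F}P_{\iota',\iota}Y_{\iota'}$ for all
$\iota\in\sI^F$} \cite[24.2, Theorem 24.4]{Lus86a}.
\end{itemize}
The restrictions on $p$ in \cite{Lus86a} are removed by \cite{Lus12}. For
Lusztig's choice of the $\tE_{\iota}$ the matrix $(P_{\iota',\iota})$ is the one
given by his algorithm. Other choices conjugate it by a diagonal matrix.
\end{pa}

\subsection*{Comparison with Twisted Levi Subgroups}

\begin{pa}\label{pa:twist}
In \cite{Tay14} the twist by $w$ is placed on the Levi subgroup rather than on
Frobenius. We check that the resulting functions are the same. Choose a
representative $\dot{w}$ of $w$ and an element $g\in\bG$ such that
$g^{-1}F(g)=n$, where $n=F(\dot{w})^{-1}$. Transporting
$(\bL,\cO_0,\sE_0,\sL)$ by $\ad g$ gives $F$-stable data
$(\bL_w,\cO_w,\sE_w,\sL_w)$. Let $\vartheta:(\ad n)^*\sE_0\to\sE_0$ be the
isomorphism which induces $\theta_{F(w)^{-1}}$. The Frobenius structure on
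$\sE_w$ used in \cite[\S6]{Tay14} is
\[
\varphi_0^w=(\ad g^{-1})^*(\varphi_0\circ F^*\vartheta).
\]
Applying \ref{pa:frob}--\ref{pa:XY} to the new data, with $F$ in the role of
$h$, gives complexes $K_w^{\sL}$ and $K_w$ and functions $\chi_{A,\phi_A}$,
$X_{\iota}^w$ and $Y_{\iota}^w$. Modules and their extensions are matched
through the isomorphism
\[
W_{\bG}(\bL_w)\langle F\rangle\to W\langle F\rangle,\qquad
v\mapsto g^{-1}vg,\quad F\mapsto h,
\]
which carries $W_{\bG}(\bL_w,\sL_w).F$ onto $H.h$. These are the functions and
the identifications of \cite[\S\S6--7]{Tay14}.
\end{pa}

\begin{lem}\label{lem:twist}
The function $\chi_{A,\phi_A}$ of \ref{pa:twist} equals that of \ref{pa:phiA}.
Moreover $X_{\iota}^w=X_{\iota}$ and $Y_{\iota}^w=Y_{\iota}$.
\end{lem}

\begin{proof}
Let $\tY_w$ be the analogue of $\tY$ for the new data. The map
$c[x,y,z]=[xg,g^{-1}yg,g^{-1}zg]$ is an isomorphism $\tY_w\to\tY$ over $\bG$
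which matches the local systems. It therefore identifies $K_w^{\sL}$ with
$K_{\sL}$ and $K_w$ with $K$. We have $c\circ v=(g^{-1}vg)\circ c$ for
$v\in W_{\bG}(\bL_w)$, and $c\circ F=h\circ c$ because $F(g\dot{w})=g$. The
isomorphisms $\theta_v$ and $\beta_k$ on the two sides correspond, since they
are normalised by the same conditions. By its definition $\varphi_0^w$ induces
$\theta_F\circ F^*\theta_{F(w)^{-1}}=\theta_h$. Thus the stalks at points of $G$
are identified as modules, and we conclude by \eqref{eq:stalkA} and
\eqref{eq:stalkiota}.
\end{proof}

\begin{rem}
Multiplying $\varphi_0^w$ by a scalar multiplies $\chi_{A,\phi_A}$,
$X_{\iota}^w$ and $Y_{\iota}^w$ by that same scalar. So the theorem is
unaffected if $\vartheta$ is normalised as in Bonnaf\'e \cite[\S6]{Bon04}
instead.
\end{rem}

\section{Passing to the Unipotent Variety}\label{sec:proof}

\begin{pa}
Let $\bX$ be the closure in $\bG\times\bZ$ of the image of
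$j=(\gamma,\delta):\tY\to\bG\times\bZ$. Write $\pi:\bX\to\bG$ and
$\pr:\bX\to\bZ$ for the projections, so that $\pi j=\gamma$ and $\pr j=\delta$.
Each $k\in W\cup W.F$ acts diagonally on $\bG\times\bZ$ and commutes with $j$.
It therefore stabilises $\bX$ and commutes with $\pi$ and $\pr$.
\end{pa}

\begin{lem}\label{lem:finite}
The morphism $\pi$ is finite. If $u\in\bG$ is unipotent then
$\pi^{-1}(u)\subseteq\{(u,1)\}$.
\end{lem}

\begin{proof}
Embed $\bG$ as a closed subgroup of $\mathrm{GL}_m$ so that $\bZ$ consists of
diagonal matrices $z=\mathrm{diag}(z_1,\dots,z_m)$. For $[x,y,z]\in\tY$ the
semisimple part of $yz$ is $z$. Hence the identity of polynomials in $t$
\[
\det(t-g)=(t-z_1)\cdots(t-z_m)
\]
holds for all $(g,z)\in j(\tY)$, and so for all $(g,z)\in\bX$. It shows that the
functions $z_r$ on $\bX$ are integral over $\mathbb{K}[\bG]$. They generate
$\mathbb{K}[\bX]$ as a $\mathbb{K}[\bG]$-algebra, because
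$(z_1\cdots z_m)^{-1}=\det(g)^{-1}$. So $\pi$ is finite. If $g$ is unipotent the
identity forces $z=1$.
\end{proof}

\begin{prop}\label{prop:stalk}
For every unipotent $u\in G$ and every $i\in\mathbb{Z}$, the
$H\langle h\rangle$-modules $\sH^i_uK_{\sL}$ and $\sH^i_uK$ are isomorphic.
\end{prop}

\begin{proof}
Put $\bU=\pi^{-1}(\bY)$. The map $j:\tY\to\bU$ is finite, because its composite
with $\pi$ is finite by (L1). Hence $j_*\tsE[d]$ is a perverse sheaf on $\bU$,
and we may define
\[
M=\IC_{\bX}(j_*\tsE[d]).
\]
By \ref{pa:perverse}(a) each $\theta_k$ induces an isomorphism
$\mu_k:k^*M\to M$. Neither $M$ nor $\mu_k$ involves $\sL$.

By \ref{pa:perverse}(c) and the projection formula we have
$M\otimes\pr^*\sL=\IC_{\bX}(j_*(\tsE\otimes\delta^*\sL)[d])$. As $\pi$ is
finite, \ref{pa:perverse}(b) now gives
\begin{equation}\label{eq:key}
\pi_*(M\otimes\pr^*\sL)=\IC_{\bG}\bigl(\gamma_*(\tsE\otimes\delta^*\sL)[d]\bigr)=K_{\sL}.
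\end{equation}
For $k\in H\cup H.h$ we claim that $\phi_k$ is the isomorphism induced by
$\mu_k\otimes\pr^*\beta_k$. By \ref{pa:perverse}(a) it is enough to check this
over $\bY$. There both are maps of shifted local systems, so we may check it on
stalks. At $g\in\bY$ each of them is the direct sum, over
$\xi\in\gamma^{-1}(g)$, of the maps
\[
\theta_k\otimes\beta_k:\tsE_{k\xi}\otimes\sL_{k\delta(\xi)}
\longrightarrow\tsE_{\xi}\otimes\sL_{\delta(\xi)}.
\]
This proves the claim.

Now take stalks at $u$ in \eqref{eq:key} and apply Lemma~\ref{lem:finite}. If
$(u,1)\notin\bX$ then both modules in the statement are zero. Otherwise
\[
\sH^i_uK_{\sL}=\sH^i_{(u,1)}M\otimes\sL_1.
\]
The point $(u,1)$ is fixed by $k$, and $\beta_k$ is the identity on $\sL_1$. So,
by the claim, $k$ acts on this space as $\mu_k\otimes\mathrm{id}$. The same
argument with $\sL=\Ql$ shows that $\sH^i_uK=\sH^i_{(u,1)}M$, with $k$ acting as
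$\mu_k$. Any basis vector of the line $\sL_1$ gives the required isomorphism.
\end{proof}

\begin{pa}
Let $u\in G$ be unipotent and put $V=\sH^i_uK$. By \eqref{eq:stalkA} and
Proposition~\ref{prop:stalk} we have $\sH^i_uA\cong\Hom_H(\tE,V)$, with $\phi_A$
acting as $h$. The isotypic decomposition
$V=\bigoplus_{\iota\in\sI}E_{\iota}\otimes\Hom_W(E_{\iota},V)$ yields
\[
\sH^i_uA\cong\bigoplus_{\iota\in\sI}\Hom_H(E,E_{\iota})\otimes\sH^i_uK_{\iota}.
\]
The element $h$ permutes these summands as it permutes the $E_{\iota}$, so only
those with $\iota\in\sI^F$ contribute to its trace. For such $\iota$ the
evaluation map $\tE_{\iota}\otimes\Hom_W(\tE_{\iota},V)\to V$ is
$W\langle F\rangle$-equivariant. By \eqref{eq:stalkiota}, $h$ therefore acts on
the corresponding summand as the tensor product of its action on
$\Hom_H(\tE,\tE_{\iota})$ with $\phi_{\iota}$. Applying \eqref{eq:trace} we find
that, in every degree $i$,
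\begin{equation}\label{eq:degree}
\Tr(\phi_A,\sH^i_uA)=\sum_{\iota\in\sI^F}
\bigl\langle\tE_{\iota},\Ind_{H.h}^{W.F}(\tE)\bigr\rangle_{W.F}
\Tr(\phi_{\iota},\sH^i_uK_{\iota}).
\end{equation}
Take the alternating sum over $i$ and substitute
\[
\chi_{K_{\iota},\phi_{\iota}}=(-1)^{a_{\iota}}q^{(\dim\bG+a_{\iota})/2}
\sum_{\iota'\in\sI^F}P_{\iota',\iota}Y_{\iota'},
\]
which is (L5). Together with Lemma~\ref{lem:twist}, this proves the following.
\end{pa}

\begin{thm}\label{thm:main}
Let $A$ be an $F$-stable simple summand of $K_{\sL}$, and let $E$, $\tE$ and
$\phi_A$ be as in \ref{pa:phiA}. For every unipotent element $u\in G$ we have
\[
\chi_{A,\phi_A}(u)=\sum_{\iota',\iota\in\sI[\bL,\nu]^F}
\bigl\langle\tE_{\iota},
\Ind_{W_{\bG}(\bL,\sL).Fw^{-1}}^{W_{\bG}(\bL).F}(\tE)\bigr\rangle_{W_{\bG}(\bL).F}
\,(-1)^{a_{\iota}}q^{(\dim\bG+a_{\iota})/2}P_{\iota',\iota}Y_{\iota'}(u).
\]
The same formula holds, with $Y_{\iota'}^w$ in place of $Y_{\iota'}$, when
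$(A,\phi_A)$ is constructed from the twisted Levi subgroup $\bL_w$ as in
\ref{pa:twist}. The scalar product may then be written as
$\langle\tE_{\iota},\Ind_{W_{\bG}(\bL_w,\sL_w).F}^{W_{\bG}(\bL_w).F}(\tE)\rangle_{W_{\bG}(\bL_w).F}$.
\qed
\end{thm}

\begin{rem}
The alternating trace of $h$ in Proposition~\ref{prop:stalk} shows that
$K_w^{\sL}$ and $K_w$ have the same characteristic function on unipotent
elements. So, for the present cuspidal data, the independence statement
\cite[(8.3.2)]{Lus85} is a consequence of the argument rather than an input to
it.
\end{rem}

\end{document}
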